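\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Kinetic Sobolev Inequalities at the $L^1$ Endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\ge1$, $Q=4d+2$, and $\sigma=(3d+1)/Q$. We show that decaying solutions
and nonnegative subsolutions of $(\partial_t+v\cdot\nabla_x)f=\dv_vS$ satisfy
\[
 \norm f_{L^{Q/(Q-1)}}\lesssim
 \norm{\nabla_vf}_{L^1}^{\sigma}\norm S_{L^1}^{1-\sigma},
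\]
and that the target may be improved to the Lorentz space $L^{Q/(Q-1),1}$.
More generally, we prove the kinetic Gagliardo--Nirenberg inequality for
$\nabla_vf\in L^p$ and $S\in L^q$, for all $1\le p,q\le\infty$ for which scaling
predicts a finite target exponent. The proof uses nonnegative test functions
whose velocity gradient vanishes where $S$ concentrates. What remains of $S$ is
summable over scales, and the term containing $\nabla_vf$ is handled by
truncation.
\end{abstract}

\maketitle

\section{Introduction}

A bound on the velocity gradient of a function $f(t,x,v)$ does not by itself
improve its integrability in $(t,x)$. A gain appears when $f$ also satisfies
\begin{equation}\label{eq:kin}
 Yf=\dv_vS,\qquad Y=\partial_t+v\cdot\nabla_x,
 \qquad (t,x,v)\in\R\times\R^d\times\R^d.
\end{equation}
With $Q=4d+2$, the kinetic Sobolev inequality reads
\begin{equation}\label{eq:known}
 \norm f_{L^{pQ/(Q-p)}}\lesssim\norm{\nabla_vf}_{L^p}+\norm S_{L^p},
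 \qquad 1<p<Q.
\end{equation}
It is a basic tool of kinetic De Giorgi--Nash--Moser theory. Pascucci and
Polidoro \cite{PP04} obtained the case $p=2$ from the fundamental solution of
Kolmogorov's equation, by a method that extends to $1<p<Q$. Dietert, Mouhot,
Niebel, and Zacher \cite{DMNZ25} gave a proof by critical trajectories, and
Auscher and Niebel \cite{AN26} developed the associated function spaces for
$1<p<\infty$. Dietert, Niebel, and Zacher \cite{DNZ26} proved a multiplicative
version in which $\nabla_vf$ and $S$ have different exponents, in a restricted
range. Embeddings for a different scale of kinetic spaces are in \cite{PP24}.

To our knowledge, the case $p=1$ of \eqref{eq:known} has remained open. The
representation formulas behind \eqref{eq:known} have kernels of size
$|z|^{1-Q}$ in the kinetic distance, and these give only a weak-type bound on
$L^1$. For the Euclidean gradient one recovers the strong bound by applying the
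weak one to truncations of $f$. Here truncation destroys \eqref{eq:kin}, since
it produces the uncontrolled product $S\cdot\nabla_vf$.

We work on $\Omega=(-\infty,T)\times\R^d\times\R^d$, where $T\le\infty$. A pair
$(f,S)$ is called \emph{admissible} if $f$ is real, $f\in L^{m_0}(\Omega)$ for
some $1\le m_0<\infty$, and, in the sense of distributions,
\begin{equation}\label{eq:adm}
 Yf=\dv_vS,\qquad\text{or}\qquad f\ge0\ \text{ and }\ Yf\le\dv_vS.
\end{equation}
The condition $f\in L^{m_0}$ only expresses decay at infinity. No constant in
the theorems depends on $m_0$ or $T$. Put
\[
 \sigma=\frac{3d+1}{4d+2}.
\]

\begin{theorem}[Endpoint kinetic Sobolev inequality]\label{thm:endpoint}
Let $d\ge1$. There is $C=C(d)$ such that every admissible pair satisfies
\begin{equation}\label{eq:endpoint}
 \norm f_{L^{Q/(Q-1),1}(\Omega)}
 \le C\norm{\nabla_vf}_{L^1(\Omega)}^{\sigma}
       \norm S_{L^1(\Omega)}^{1-\sigma}.
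\end{equation}
In particular, \eqref{eq:known} holds for $p=1$.
\end{theorem}

This is the case $p=q=1$ of the following statement.

\begin{theorem}[The full range of exponents]\label{thm:main}
Let $1\le p,q\le\infty$, define $s$ and $r$ by
\begin{equation}\label{eq:exponents}
 \frac1s=\frac\sigma p+\frac{1-\sigma}q,\qquad \frac1r=\frac1s-\frac1Q,
\end{equation}
and assume $s<Q$. There is $C=C(d,p,q)$ such that every admissible pair
satisfies
\begin{equation}\label{eq:main}
 \norm f_{L^r(\Omega)}
 \le C\norm{\nabla_vf}_{L^p(\Omega)}^{\sigma}
       \norm S_{L^q(\Omega)}^{1-\sigma}.
\end{equation}
If $(p,q)\ne(1+1/d,1)$, then $L^r$ may be replaced by $L^{r,s}$. If
$(p,q)=(1+1/d,1)$, it may be replaced by $L^{r,\tilde s}$ for any
$\tilde s>s$, with $C$ depending also on $\tilde s$. In no case can it be
replaced by $L^{r,\tilde s}$ with $\tilde s<s$.
\end{theorem}

The norms on the right are assumed finite. When $p=1$ or $q=1$, the
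corresponding datum may be a finite measure. The values of $r$ and $\sigma$ are
forced by scaling. For the pairing $q=p'$ of the kinetic $p$-Laplace equation,
\eqref{eq:main} holds with $r=pQ/(d(p+2))$ for every $1\le p<\infty$. We do not
know whether the index $\tilde s=s$ is allowed at the single pair $(1+1/d,1)$.

The proof rests on a pointwise estimate of the form
\begin{equation}\label{eq:intro-pointwise}
 |f(z)|\lesssim\frac1{|B_0|}\int_{B_0}|f|+\sum_{k\ge0}O_kf(z)
 +\frac\tau\rho\sum_{k\ge0}\sum_{i=1}^d\frac{2^{-k}}{|B_k|}
   \int_{B_k\setminus Z_{k,i}}|S_i|.
\end{equation}
Here $B_k$ is the kinetic box at $z$ with duration $4^{-k}\tau$ and velocity
radius $2^{-k}\rho$, and $O_kf$ is the mean oscillation of $f$ in $v$ alone.
The sets $Z_{k,i}$ are thin and may be chosen after $S$ is known.

We prove \eqref{eq:intro-pointwise} in Section~\ref{sec:pointwise} by lifting a
solution of the continuity equation to phase space. The equation is not used
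afterwards, so in Section~\ref{sec:truncation} we are free to truncate $f$
inside $O_kf$. This step uses Maz'ya's truncation method \cite{Mazya11}, with a
wide range of levels as in Ledoux \cite{Ledoux03}. In Section~\ref{sec:flux} we
choose $Z_{k,i}$ so that the last term can be summed over scales. For $q=1$ a
rearrangement in one velocity variable is enough, except at $p=1+1/d$. There we
use a telescoping energy of the measure $|S|\,dz$. That device comes from
Stolyarov \cite{Stolyarov24}; see also Dai, Deng, Shi, Wu, and Yang
\cite[Section~4]{DDSWY26}, who apply it to Hodge systems. In
Section~\ref{sec:summation} we optimize the shape of the box at each level, as
Tartar \cite{Tartar98} does for anisotropic Sobolev spaces.

Related $L^1$ inequalities are known for translation-invariant constraints in
Euclidean space \cite{BB03,VS13}, including anisotropic ones
\cite{Kolyada93,Stolyarov26}, and for horizontal operators on stratified groups
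\cite{CVS09,VSY22}. Equation \eqref{eq:kin} belongs to neither class: $Y$ does
not commute with $\nabla_v$, and it is not generated by $\nabla_v$.

\section{Kinetic boxes and Lorentz spaces}\label{sec:notation}

We use the maximum norm on Euclidean spaces, and $\int$ without further
indication refers to Lebesgue measure. The Galilean product is
\[
 (t,x,v)\circ(t',x',v')=(t+t',\,x+x'+t'v,\,v+v').
\]
Left and right translations preserve Lebesgue measure, and left translations
commute with $Y$ and $\nabla_v$. For $\tau,\rho>0$, condition \eqref{eq:adm}
is also preserved by
\begin{equation}\label{eq:scaling}
 f\mapsto f(\tau t,\tau\rho x,\rho v),\qquad
 S\mapsto\frac\tau\rho\,S(\tau t,\tau\rho x,\rho v).
\end{equation}

Given $\tau,\rho>0$, put $\tau_k=4^{-k}\tau$ and $\rho_k=2^{-k}\rho$. For
$z=(t,x,v)\in\Omega$ and $k\ge0$ define
\[
 B_k(z)=z\circ\{(t',x',v'):-\tau_k<t'<0,\ |x'|<\tau_k\rho_k,\ |v'|<\rho_k\}
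 \subset\Omega.
\]
Then
\begin{equation}\label{eq:volume}
 |B_0|=4^d\tau^{d+1}\rho^{2d},\qquad |B_k|=2^{-kQ}|B_0|.
\end{equation}
The box $B_k(z)$ is the product of a set in the time and space variables with
the velocity cube of radius $\rho_k$ about $v$. Let $\langle g\rangle$ denote
the mean of $g$ over this cube, a function of time and space, and set
\[
 A_kg(z)=\frac1{|B_k|}\int_{B_k(z)}|g|,\qquad
 O_kg(z)=\frac1{|B_k|}\int_{B_k(z)}|g-\langle g\rangle|.
\]
Both operators are sublinear. Minkowski's inequality and the $L^1$ Poincar\'e
inequality on a cube give, for $1\le m\le\infty$,
\begin{equation}\label{eq:AO}
 \norm{A_kg}_{L^m}\le\norm g_{L^m},\qquad O_kg\le2A_kg,\qquad
 O_kg\lesssim\rho_kA_k(\nabla_vg).
\end{equation}

We write $g^*$ for the decreasing rearrangement of $|g|$. We need the
standard facts \cite{BS88}
\begin{gather}
 (g_1+g_2+g_3)^*(L)\le\sum_{i=1}^3g_i^*(L/3),\qquad
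 g^*(L)\le L^{-1/m}\norm g_{L^m},\label{eq:rearr}\\
 \norm g_{L^{r,s}}\simeq
 \bigl\lVert\bigl(2^{j/r}g^*(2^j)\bigr)_{j\in\Z}\bigr\rVert_{\ell^s}.
 \label{eq:lorentz}
\end{gather}

The exponents in \eqref{eq:exponents} satisfy $1\le s<r<\infty$. Put
\begin{equation}\label{eq:ab}
 a=\frac1p-\frac1r,\qquad b=\frac1q-\frac1r,\qquad
 \nu=\frac\sigma{1-\sigma}=\frac{3d+1}{d+1}.
\end{equation}
Then
\begin{equation}\label{eq:ab-relation}
 (3d+1)a+(d+1)b=1.
\end{equation}
If $q=1$, then $a=0$ exactly when $p=1+1/d$. We call $(1+1/d,1)$ the
\emph{exceptional pair}.

\section{Reduction to smooth normalized data}\label{sec:reduction}

It is enough to bound the asserted norms of $f$ by a constant when
\begin{equation}\label{eq:normalized}
 \begin{gathered}
 f,S\in C^\infty(\Omega),\qquad
 f\in L^{m_0}\text{ for some }1<m_0<\infty,\\
 \norm{\nabla_vf}_{L^p}\le1,\qquad\norm S_{L^q}\le1.
 \end{gathered}
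\end{equation}

To see this, let $\phi$ be a smooth probability density with compact support in
$\{t<0\}$. Replace $f$ by $\int\phi(z_0)f(z_0\circ z)\,dz_0$, and do the same
with $S$. The new pair is smooth and satisfies \eqref{eq:adm}. The norms of
$f$, $\nabla_vf$, and $S$ do not increase, also when the last two are measures.
The new $f$ is bounded by H\"older's inequality, so we may take $m_0>1$. As the
support of $\phi$ shrinks to the origin, these functions converge to $f$ in
$L^1_{\rm loc}$, and the estimates pass to the limit by the Fatou property.

Next let $K_1>\norm{\nabla_vf}_{L^p}$ and $K_2>\norm S_{L^q}$. Apply
\eqref{eq:scaling} with $\tau^{d+1}\rho^{2d}=1$, that is,
$\tau/\rho=\rho^{-\nu}$. This does not change $f^*$, and the two norms become
at most $\rho K_1$ and $\rho^{-\nu}K_2$. For $\rho=(K_2/K_1)^{1-\sigma}$, both
numbers equal $K_1^\sigma K_2^{1-\sigma}$. Dividing the pair by this number
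gives \eqref{eq:normalized}.

\section{A pointwise estimate with omitted sets}\label{sec:pointwise}

\subsection{Statement}
A small absolute constant $\eps>0$ is fixed in Lemma~\ref{lem:tube}. For
$z=(t,x,v)$, a \emph{hole for $B_k(z)$} is a set of the form
\begin{equation}\label{eq:hole}
 \bigl\{(t',x',v'):|t'-t_0|\le\eps\tau_k,\
 |x'-t'v-y_0|\le\eps\tau_k\rho_k\bigr\},
\end{equation}
where $(t_0,y_0)\in\R^{1+d}$ is arbitrary.

\begin{proposition}[Pointwise estimate]\label{prop:pointwise}
Let $f,S$ be smooth and satisfy \eqref{eq:adm}. Let $z\in\Omega$ and
$\tau,\rho>0$. For each $k\ge0$, let $H_k$ be empty or a hole for $B_k(z)$, and
let $E_{k,1},\dots,E_{k,d}\subset\R$ be measurable sets with
$|E_{k,i}|\le\rho_k/8$. Put
\[
 Z_{k,i}=H_k\cup\{(t',x',v'):v_i'\in E_{k,i}\}.
\]
Then
\begin{equation}\label{eq:pointwise}
 |f(z)|\lesssim A_0f(z)+\sum_{k\ge0}O_kf(z)
 +\frac\tau\rho\sum_{k\ge0}\sum_{i=1}^d\frac{2^{-k}}{|B_k|}
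   \int_{B_k(z)\setminus Z_{k,i}}|S_i|,
\end{equation}
with a constant depending only on $d$.
\end{proposition}

By a left translation and \eqref{eq:scaling}, we assume throughout this section
that $z=0$ and $\tau=\rho=1$. Thus $|E_{k,i}|\le2^{-k}/8$, and for some points
$(t_k,x_k)$,
\[
 H_k\subset\{|t-t_k|\le\eps4^{-k},\ |x-x_k|\le\eps8^{-k}\}.
\]
We use the time intervals $J_k=[-4^{-k}/2,\,-4^{-k}/16]$.

\subsection{Velocity profiles}

\begin{lemma}[Profiles that are flat on a given set]\label{lem:profile}
Let $L>0$ and let $E\subset\R$ satisfy $|E|\le L/8$. There is a function
$\pi(V,w)$, affine in $V\in\R$, Lipschitz in $w\in\R$, and zero for $|w|\ge L$,
such that for $|V|\le L/2$,
\begin{gather*}
 \pi\ge0,\qquad\int\pi(V,w)\,dw=1,\qquad\int w\,\pi(V,w)\,dw=V,\\
 \pi\lesssim L^{-1},\qquad|\partial_V\pi|+|\partial_w\pi|\lesssim L^{-2},
 \qquad\partial_w\pi=0\ \text{ for a.e. }w\in E.
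\end{gather*}
\end{lemma}

\begin{proof}
The sets $I'=(L/2,3L/4)\setminus E$ and $I''=(3L/4,L)\setminus E$ have measure
at least $L/8$. The function
\[
 w\mapsto\int_{-\infty}^w
 \Bigl(\frac{\one_{I'}}{|I'|}-\frac{\one_{I''}}{|I''|}\Bigr)
\]
is nonnegative, is supported in $[L/2,L]$, has maximum $1$, and has Lipschitz
constant at most $8/L$. Its integral is therefore at least $L/8$. Its
derivative vanishes almost everywhere on $E$. Normalize it to a probability
density $\pi_+$, whose mean $\xi_+$ lies in $[L/2,L]$. Construct $\pi_-$ on
$[-L,-L/2]$, with mean $\xi_-$, in the same way. Then
\[
 \pi(V,w)=\frac{\xi_+-V}{\xi_+-\xi_-}\,\pi_-(w)
          +\frac{V-\xi_-}{\xi_+-\xi_-}\,\pi_+(w)
\]
has all the stated properties.
\end{proof}

\subsection{A flow that misses the holes}

\begin{lemma}[Macroscopic flow]\label{lem:tube}
There is an absolute $0<\eps<1$ with the following property. For any points
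$(t_k,x_k)$, $k\ge0$, there are smooth functions $n\ge0$ and
$V=(V_1,\dots,V_d)$ on $(-\infty,0)\times\R^d$ such that
\begin{equation}\label{eq:continuity}
 \partial_tn+\dv_x(nV)=0,\qquad\int n(t,x)\,dx=1,
\end{equation}
and every point $(t,x)$ of the support of $n$ with $t\in J_k$ satisfies
\begin{gather}
 |x|<8^{-k},\qquad|V|\le2^{-k}/2,\qquad
 |\partial_tV|+2^{-k}|\nabla_xV|\lesssim2^k,\label{eq:V-bounds}\\
 n+4^{-k}|\partial_tn|+8^{-k}|\nabla_xn|\lesssim8^{kd},\label{eq:n-bounds}\\
 |t-t_k|>\eps4^{-k}\quad\text{or}\quad|x-x_k|>\eps8^{-k}.\label{eq:miss}
\end{gather}
The constants depend only on $d$.
\end{lemma}

\begin{proof}
Choose $\varphi\in C_c^\infty((1/24,2/3))$ with $0\le\varphi\le1$ and
$\varphi=1$ on $[1/20,3/5]$. The functions $\varphi_k(t)=\varphi(-4^kt)$ and
$\varphi_{k'}$ have disjoint supports if $|k-k'|\ge2$. Consider the path
\[
 \gamma(t)=\delta\sum_{k\ge0}c_k8^{-k}\varphi_k(t)\,e_1,
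\]
where $c_k=\pm9$ for even $k$ and $c_k=\pm1$ for odd $k$. Fix $\delta>0$ so
small that, for every choice of signs,
\[
 |\gamma^{(i)}(t)|\le\tfrac14|t|^{3/2-i},\qquad i=0,1,2,
\]
and put $\eps=\min\{\delta/4,1/100\}$.

We choose the signs so that
\begin{equation}\label{eq:path}
 |\gamma(t_k)-x_k|\ge\delta8^{-k}\qquad\text{whenever }\varphi_k(t_k)=1.
\end{equation}
For even $k$, take $c_k$ with $c_k\,x_k\cdot e_1\le0$. If $\varphi_k(t_k)=1$,
then at most one other term of $\gamma$ is nonzero at $t_k$, and its size is at
most $8\delta8^{-k}$. So \eqref{eq:path} holds whatever the odd signs are. For
odd $k$ with $\varphi_k(t_k)=1$, all other terms that are nonzero at $t_k$ have
even index and are already fixed. One of the two signs of $c_k$ then gives
\eqref{eq:path}.

Let $\phi$ be a smooth probability density supported in $\{|x|\le1\}$, and set
\[
 \ell(t)=\eps|t|^{3/2},\qquad
 n=\ell^{-d}\phi\Bigl(\frac{x-\gamma}\ell\Bigr),\qquad
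 V=\gamma'+\frac{\ell'}\ell\,(x-\gamma).
\]
Direct differentiation gives \eqref{eq:continuity}--\eqref{eq:n-bounds}. In
particular, on the support of $n$ we have
$|V|\le(\frac14+\frac32\eps)|t|^{1/2}$. Finally, suppose that $t\in J_k$,
$|t-t_k|\le\eps4^{-k}$, and $|x-\gamma(t)|\le\ell(t)$. Then
$\varphi_k(t_k)=1$ and $|\gamma(t)-\gamma(t_k)|\le\eps8^{-k}$. By
\eqref{eq:path},
\[
 |x-x_k|\ge(\delta-2\eps)8^{-k}>\eps8^{-k},
\]
which proves \eqref{eq:miss}.
\end{proof}

\subsection{Lifting to phase space}

\begin{proof}[Proof of Proposition~\ref{prop:pointwise}]
Let $\pi_{k,i}$ be the profile of Lemma~\ref{lem:profile} for $L=2^{-k}$ and
$E=E_{k,i}$. With $n,V$ from Lemma~\ref{lem:tube}, define
\[
 u_k(t,x,v)=n(t,x)\prod_{i=1}^d\pi_{k,i}\bigl(V_i(t,x),v_i\bigr).
\]
For $t\in J_k$, this function is nonnegative, is supported in
$\overline{B_k}$, and vanishes on $H_k$. Its velocity moments are
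$\int u_k\,dv=n$ and $\int v\,u_k\,dv=nV$. Hence \eqref{eq:continuity} gives
$\int Yu_k\,dv=0$. The bounds in the two lemmas give, for $t\in J_k$,
\begin{equation}\label{eq:u-bounds}
 4^ku_k+|Yu_k|\lesssim2^{kQ},\qquad
 |\partial_{v_i}u_k|\lesssim2^{-k}2^{kQ}\one_{B_k\setminus Z_{k,i}}
 \quad\text{a.e.}
\end{equation}

Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $(-\infty,-1/2]$ and
$\zeta=1$ on $[-1/4,\infty)$. Put $\zeta_k(t)=\zeta(4^kt)$ and
$\chi_k=\zeta_k-\zeta_{k+1}\ge0$. The functions $\chi_k$, $\zeta_k'$, and
$\zeta_{k+1}'$ are supported in $J_k$. Define
\[
 U_K=\sum_{k=0}^K\chi_ku_k,\qquad
 \psi_k=\chi_kYu_k+\zeta_{k+1}'(u_{k+1}-u_k).
\]
Then $U_K$ is nonnegative, Lipschitz, and compactly supported in $\{t<0\}$, and
\[
 YU_K=\zeta_0'u_0+\sum_{k=0}^K\psi_k-\zeta_{K+1}'u_{K+1}.
\]
Multiply $Yf\le\dv_vS$ by $U_K$ and integrate by parts. This gives
\begin{equation}\label{eq:tested}
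 \int f\zeta_{K+1}'u_{K+1}
 \le\int f\zeta_0'u_0+\sum_{k=0}^K\int f\psi_k
   -\sum_{k=0}^K\int\chi_k\,S\cdot\nabla_vu_k.
\end{equation}
The function $\zeta_{K+1}'u_{K+1}$ is a probability density supported in
$\overline{B_{K+1}}$, so the left side tends to $f(0)$ as $K\to\infty$. We have
$\int\psi_k\,dv=0$ and $|\psi_k|\lesssim\one_{B_k}/|B_k|$ almost everywhere.
Therefore
\[
 \Bigl|\int f\psi_k\Bigr|
 =\Bigl|\int(f-\langle f\rangle)\psi_k\Bigr|\lesssim O_kf(0).
\]
The other terms in \eqref{eq:tested} are estimated by \eqref{eq:u-bounds}.
Thus $f(0)$ is bounded by the right side of \eqref{eq:pointwise}. This finishes
the proof if $f\ge0$. If $Yf=\dv_vS$, we apply the same bound to $(-f,-S)$.
\end{proof}

\section{Truncation}\label{sec:truncation}

From now on \eqref{eq:normalized} is in force. Fix an integer $N\ge1$, to be
chosen in Section~\ref{sec:summation}. For $j\in\Z$ and a shape parameter
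$\kappa>0$, determine $\rho$ and $\tau$ by
\begin{equation}\label{eq:shape}
 \rho=\kappa2^{ja},\qquad|B_0|=2^{j+N}.
\end{equation}
By \eqref{eq:volume} and \eqref{eq:ab-relation},
\begin{equation}\label{eq:ratio}
 \tau/\rho=c(d,N)\,\kappa^{-\nu}2^{jb}.
\end{equation}
In Section~\ref{sec:flux} we choose the omitted sets and write
\eqref{eq:pointwise} as
\begin{equation}\label{eq:with-R}
 |f|\le C(d)\Bigl(A_0f+\sum_{k\ge0}O_kf+\frac\tau\rho R\Bigr),
 \qquad R=\sum_{k\ge0}2^{-k}R_k,
\end{equation}
with measurable functions $R_k\ge0$ that depend on $j$ and $\kappa$. Put
\[
 \lambda_j=f^*(2^j),\qquad w_j(\kappa)=2^{j/q}R^*(2^j/3).
\]
We also need the positive operator on sequences given by
\[
 (\mathcal T_N\lambda)_j=\sum_{l\ge1}2^{-l}\lambda_{j+N-l}
 +\sum_{l\ge N}\lambda_{j+l}+\sum_{l>N}l\,2^{-l}\lambda_{j-l}.
\]

\begin{lemma}[Recursion for the levels]\label{lem:recursion}
There is a nonnegative sequence $g$ with $\norm g_{\ell^p}\le3$ such that, for
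all $j\in\Z$ and $\kappa>0$,
\begin{equation}\label{eq:recursion}
 \lambda_j\le C_0(\mathcal T_N\lambda)_j
 +C_N2^{-j/r}\bigl(\kappa g_j+\kappa^{-\nu}w_j(\kappa)\bigr).
\end{equation}
Here $C_0$ depends only on $d$, and $C_N$ only on $d$ and $N$.
\end{lemma}

\begin{proof}
Let $G_l$ be the $L^p$ norm of $\nabla_vf$ on
$\{\lambda_{l+1}<|f|\le\lambda_l\}$. These sets are disjoint, so
$\norm G_{\ell^p}\le1$. Define $g_j=\sum_l2^{-|l-j|}G_l$.

Since $|B_0|=2^{j+N}$,
\[
 A_0f\le2^{-j-N}\int_0^{2^{j+N}}f^*\le\sum_{l\ge1}2^{-l}\lambda_{j+N-l}.
\]
Write $[f]_\lambda=\max\{-\lambda,\min\{f,\lambda\}\}$. In the term $O_kf$ we
split $f=f_k^{\rm low}+f_k^{\rm mid}+f_k^{\rm high}$, where
\[
 f_k^{\rm low}=[f]_{\lambda_{j+N+k}},\qquad
 f_k^{\rm high}=f-[f]_{\lambda_{j-N-k}}.
\]
The three pieces satisfy
\begin{gather*}
 \norm{f_k^{\rm low}}_{L^\infty}\le\lambda_{j+N+k},\qquad
 \norm{\nabla_vf_k^{\rm mid}}_{L^p}\le\sum_{|l-j|\le N+k}G_l,\\
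 \norm{f_k^{\rm high}}_{L^1}\le\int_0^{2^{j-N-k}}f^*
 \le\sum_{l>N+k}2^{j-l}\lambda_{j-l}.
\end{gather*}
Summing in $k$ and using \eqref{eq:AO}, we obtain
\begin{align*}
 \Bigl\lVert\sum_kO_kf_k^{\rm low}\Bigr\rVert_{L^\infty}
 &\le2\sum_{l\ge N}\lambda_{j+l},\\
 \Bigl\lVert\sum_kO_kf_k^{\rm high}\Bigr\rVert_{L^1}
 &\le2^{j+1}\sum_{l>N}l\,2^{-l}\lambda_{j-l},\\
 \Bigl\lVert\sum_kO_kf_k^{\rm mid}\Bigr\rVert_{L^p}
 &\lesssim\rho\sum_k2^{-k}\sum_{|l-j|\le N+k}G_l\lesssim2^N\rho\,g_j.
\end{align*}
Now take rearrangements in \eqref{eq:with-R} and apply \eqref{eq:rearr}:
\[
 \lambda_j\lesssim(\mathcal T_N\lambda)_j+2^N\rho\,2^{-j/p}g_j
 +\frac\tau\rho\,2^{-j/q}w_j(\kappa),
\]
with a constant depending only on $d$. By \eqref{eq:ab}, \eqref{eq:shape}, and
\eqref{eq:ratio}, this is \eqref{eq:recursion}.
\end{proof}

\section{The flux term}\label{sec:flux}

\begin{proposition}[Summability of the flux]\label{prop:flux}
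The functions $R_k$ in \eqref{eq:with-R} can be chosen so that the following
statements hold.

\textup{(i)} If $(p,q)$ is not the exceptional pair, there is a nonnegative
sequence $\bar w$ with $\norm{\bar w}_{\ell^q}\le C(d,p,q)$ such that
\begin{equation}\label{eq:count}
 \#\{j:w_j(\kappa)>\theta\}\le\#\{l:\bar w_l>\theta\}
 \qquad\text{for all }\kappa,\theta>0.
\end{equation}

\textup{(ii)} For the exceptional pair, $\norm{w(\kappa)}_{\ell^m}\le C(d,m)$
for all $\kappa>0$ and $1<m<Q/(Q-1)$.
\end{proposition}

The proof occupies the rest of this section. We extend $S$ by zero outside
$\Omega$.

\subsection{The case \texorpdfstring{$q>1$}{q>1}}
We omit nothing and take $R_k=A_kS$. Let $M_x$ and $M_v$ be the
Hardy--Littlewood maximal operators over cubes in $x$ and in $v$, and let
\[
 M_Yh(t,x,v)=\sup_{L>0}\frac1L\int_0^L|h(t-\theta,x-\theta v,v)|\,d\theta.
\]
In the coordinates $(t,x-tv,v)$, the operator $M_Y$ is a one-dimensional
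maximal operator. Hence $\mathcal M=M_YM_xM_v$ is bounded on $L^q$. By the
definition of $B_k(z)$, we have $A_kS\le\mathcal MS$ for all $k,\tau,\rho$. Thus
\[
 w_j(\kappa)\le\bar w_j:=2\cdot2^{j/q}(\mathcal MS)^*(2^j/3),\qquad
 \norm{\bar w}_{\ell^q}\lesssim\norm{\mathcal MS}_{L^q}\lesssim1.
\]

\subsection{The case \texorpdfstring{$q=1$, $a\ne0$}{q=1, a nonzero}}
Here we omit the velocities that carry the most flux. For $\xi\in\R$, let
$h_i(\xi)$ be the integral of $|S_i|$ over the hyperplane $\{v_i=\xi\}$. Then
$\norm{h_i}_{L^1(\R)}\le1$. Take $H_k=\emptyset$ and
\[
 E_{k,i}=\{h_i>h_i^*(\rho_k/8)\},\qquad
 R_k=\sum_{i=1}^dA_k\bigl(S_i\one_{\{v_i\notin E_{k,i}\}}\bigr).
\]
This is allowed because $|E_{k,i}|\le\rho_k/8$.

Let $m>1$ have conjugate exponent $m'=2Q$. Fix $k$ and $i$, and write
\[
 F=A_k\bigl(S_i\one_{\{v_i\notin E_{k,i}\}}\bigr),\qquad
 \bar h(\xi)=\frac1{2\rho_k}\int_{\xi-\rho_k}^{\xi+\rho_k}
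 h_i\one_{\R\setminus E_{k,i}}.
\]
By the definition of $A_k$ and Fubini's theorem,
\[
 F(t,x,v)\le\frac{2\rho_k}{|B_k|}\,\bar h(v_i),\qquad
 \int_{\{v_i=\xi\}}F\le\bar h(\xi).
\]
Use the first bound on $F^{m-1}$ and the second on the remaining factor $F$.
We find
\begin{equation}\label{eq:slab}
 \norm F_{L^m}\le\Bigl(\frac{2\rho_k}{|B_k|}\Bigr)^{1/m'}\norm{\bar h}_{L^m}
 \le\Bigl(\frac{2\rho_k}{|B_k|}\Bigr)^{1/m'}
 \bigl\lVert\min\{h_i^*,h_i^*(\rho_k/8)\}\bigr\rVert_{L^m(0,\infty)}.
\end{equation}

For $\alpha\in\Z$ put $\mu_\alpha=2^\alpha\sum_ih_i^*(2^\alpha/8)$. Then
$\sum_\alpha\mu_\alpha\lesssim1$. Let $l$ be the integer with
$2^l\le\rho<2^{l+1}$. The last norm in \eqref{eq:slab} is at most a constant
times $\sum_{\alpha\ge l-k}2^{-\alpha/m'}\mu_\alpha$. Since
$|B_k|^{-1/m'}=2^{k/2}|B_0|^{-1/m'}$, it follows that
\[
 \norm R_{L^m}\lesssim|B_0|^{-1/m'}\omega_l,\qquad
 \omega_l:=\sum_{k\ge0}2^{-k/2}
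 \sum_{\alpha\ge l-k}2^{(l-k-\alpha)/m'}\mu_\alpha.
\]
The sequence $\omega$ is the convolution of $\mu$ with a summable sequence, so
$\sum_l\omega_l\lesssim1$. By \eqref{eq:rearr} and $|B_0|\ge2^j$,
\[
 w_j(\kappa)\lesssim2^{j/m'}\norm R_{L^m}\le C\omega_l,
 \qquad l=\lfloor ja+\log_2\kappa\rfloor.
\]
For fixed $\kappa$, each $l$ arises from at most $\lceil1/|a|\rceil$ values of
$j$. Let $\bar w$ list each number $C\omega_l$ that many times. Then
\eqref{eq:count} holds, and part (i) is proved.

\subsection{The exceptional pair}
Now $a=0$, so the velocity radius does not depend on $j$ and the preceding
count fails. We use holes instead. Write $D(\xi,L)$ for the closed cube in
$\R^{1+d}$ with center $\xi$ and radius $L$. For a finite positive measure
$\mu$ on $\R^{1+d}$, set
\[
 \beta_\mu(\xi,L)=\inf_{\xi_0}\mu\bigl(D(\xi,L)\setminus D(\xi_0,\eps L)\bigr).
\]
We use this only for absolutely continuous $\mu$. The infimum may then be
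taken over rational $\xi_0$, so it is measurable. The next lemma is a form of
the energy argument of \cite{Stolyarov24} that needs no dyadic grid.

\begin{lemma}[Separated masses increase the energy]\label{lem:energy}
Let $m>1$ and $L_j=L_02^{j/(d+1)}$ with $L_0>0$. Then
\[
 \sum_{j\in\Z}L_j^{-d-1}\int\beta_\mu(\xi,L_j)^m\,d\xi
 \le C(d,m)\,\mu(\R^{1+d})^m.
\]
\end{lemma}

\begin{proof}
The energy $\mathcal E(L)=\int\mu(D(y,L))^{m-1}\,d\mu(y)$ is nondecreasing in
$L$ and is at most $\mu(\R^{1+d})^m$. Fix $L$ and put
\[
 \Delta(y)=\mu(D(y,3L))^{m-1}-\mu(D(y,\eps L/2))^{m-1}\ge0.
\]
Given $\xi$, let $M=\mu(D(\xi,2L))$. By pigeonholing, there is $\xi_0$ such
that
\[
 P=D(\xi_0,\eps L/2)\cap D(\xi,2L)
 \quad\text{satisfies}\quad\mu(P)\ge c(d)M.
\]
Let $y\in D(\xi,L)\setminus D(\xi_0,\eps L)$. The sets $P$ and
$D(y,\eps L/2)$ are disjoint subsets of $D(\xi,2L)\subset D(y,3L)$. Hence
\[
 \mu(D(y,\eps L/2))\le M,\qquad
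 \mu(D(y,3L))\ge\mu(D(y,\eps L/2))+cM.
\]
It follows that $\Delta(y)\gtrsim M^{m-1}\ge\beta_\mu(\xi,L)^{m-1}$. The set of
these $y$ has $\mu$-measure at least $\beta_\mu(\xi,L)$, so
\[
 \beta_\mu(\xi,L)^m\lesssim\int_{D(\xi,L)}\Delta\,d\mu.
\]
Integration in $\xi$ gives
\[
 L^{-d-1}\int\beta_\mu(\xi,L)^m\,d\xi
 \lesssim\mathcal E(3L)-\mathcal E(\eps L/2).
\]
The intervals $[\eps L_j/2,3L_j]$ have bounded overlap. Summing in $j$ proves
the lemma.
\end{proof}

Fix $\kappa$ and $k$. Then $\rho_k=2^{-k}\kappa$ is independent of $j$, while
$\tau_k$ is a constant multiple of $2^{j/(d+1)}$. For $v\in\R^d$, let $\mu_v$ be
the image of the measure $|S|\one_{\{|v'-v|<\rho_k\}}\,dt'dx'dv'$ under
\[
 \Xi_v(t',x',v')=\bigl(t',\,(x'-t'v)/\rho_k\bigr).
\]
Its total mass satisfies
\begin{equation}\label{eq:mass}
 \norm{\mu_v}\le1,\qquad\int\norm{\mu_v}\,dv\le(2\rho_k)^d.
\end{equation}
For $z=(t,x,v)$, the map $\Xi_v$ sends $B_k(z)$ into $D(\Xi_v(z),\tau_k)$. The
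holes \eqref{eq:hole} are exactly the preimages of the cubes of radius
$\eps\tau_k$. The constant in Proposition~\ref{prop:pointwise} does not depend
on the holes, which may be chosen independently for each $k$. Taking
$E_{k,i}=\emptyset$ and the infimum over all holes, we obtain \eqref{eq:with-R}
with
\[
 R_k(z)=|B_k|^{-1}\beta_{\mu_v}\bigl(\Xi_v(z),\tau_k\bigr).
\]

Change variables from $(t,x)$ to $\xi=\Xi_v(z)$. By \eqref{eq:volume},
Lemma~\ref{lem:energy}, and \eqref{eq:mass},
\begin{align*}
 \sum_j|B_k|^{m-1}\norm{R_k}_{L^m}^m
 &\le\rho_k^{-d}\int\sum_j\tau_k^{-d-1}
   \int\beta_{\mu_v}(\xi,\tau_k)^m\,d\xi\,dv\\
 &\lesssim\rho_k^{-d}\int\norm{\mu_v}^m\,dv\lesssim1.
\end{align*}
On the other hand, \eqref{eq:rearr} and $2^j\le2^{kQ}|B_k|$ give
\[
 w_j(\kappa)\lesssim2^{j/m'}\norm R_{L^m}
 \le\sum_{k\ge0}2^{-k(1-Q/m')}|B_k|^{1/m'}\norm{R_k}_{L^m}.
\]
If $m<Q/(Q-1)$, then $m'>Q$, and Minkowski's inequality in $\ell^m$ proves
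part (ii). This completes the proof of Proposition~\ref{prop:flux}.\qed

\section{Summation over levels}\label{sec:summation}

\begin{proof}[Proof of Theorems~\ref{thm:endpoint} and~\ref{thm:main}]
\emph{Choice of shape.} Put
\[
 e_j=\inf_{\kappa>0}\bigl(\kappa g_j+\kappa^{-\nu}w_j(\kappa)\bigr).
\]
Given $\eta>0$, take $\kappa=\eta^{1-s/p}$. By \eqref{eq:exponents}, we have
$\kappa^{-\nu}=\eta^{1-s/q}$. Hence, for every $C_1>0$,
\begin{equation}\label{eq:alternative}
 e_j>2C_1\eta\quad\Longrightarrow\quad
 g_j>C_1\eta^{s/p}\ \text{ or }\ w_j(\kappa)>C_1\eta^{s/q}.
\end{equation}

Suppose that $(p,q)$ is not exceptional, and let $C_1=C_1(d,p,q)$ bound both
$\norm g_{\ell^p}$ and $\norm{\bar w}_{\ell^q}$. By \eqref{eq:count} and
\eqref{eq:alternative},
\[
 \sum_j\Bigl(\frac{e_j}{2C_1}\Bigr)^s
 \le\int_0^\infty\Bigl(\#\{j:g_j>C_1\eta^{s/p}\}
 +\#\{l:\bar w_l>C_1\eta^{s/q}\}\Bigr)\,d(\eta^s)\le2.
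\]
Here a set corresponding to an infinite exponent is empty. In this case we put
$\tilde s=s$.

For the exceptional pair, \eqref{eq:alternative} and
Proposition~\ref{prop:flux}(ii) give
\[
 \#\{j:e_j>2\eta\}\lesssim\eta^{-s}+\eta^{-ms}.
\]
The right side is less than $1$ for large $\eta$, so $\sup_je_j\lesssim1$.
Given $s<\tilde s\le r$, choose $m>1$ so close to $1$ that $ms<\tilde s$.

In both cases we conclude that $\norm e_{\ell^{\tilde s}}\lesssim1$, where
$\tilde s\le r$. By Lemma~\ref{lem:recursion},
\begin{equation}\label{eq:final-recursion}
 \lambda_j\le C_0(\mathcal T_N\lambda)_j+C_N2^{-j/r}e_j.
\end{equation}

\emph{Absorption.} For $1<m<\infty$ and $1\le u\le\infty$, let $X_{m,u}$ be the
space of sequences with norm $\norm{(2^{j/m}\lambda_j)}_{\ell^u}$. The norm of
$\mathcal T_N$ on $X_{m,u}$ is at most
\[
 2^{-N/m}\sum_{l\ge1}2^{-l/m'}+\sum_{l\ge N}2^{-l/m}
 +\sum_{l>N}l\,2^{-l/m'},
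\]
which tends to $0$ as $N\to\infty$. Choose $N$ so that $C_0\mathcal T_N$ has
norm at most $1/2$ on both $X_{m_0,\infty}$ and $X_{r,\tilde s}$. Since
$f\in L^{m_0}$, we have $\lambda\in X_{m_0,\infty}$, and so
$(C_0\mathcal T_N)^i\lambda\to0$ termwise as $i\to\infty$. Iterating
\eqref{eq:final-recursion} gives
\[
 \lambda\le C_N\sum_{i\ge0}(C_0\mathcal T_N)^i\bigl(2^{-j/r}e_j\bigr)_j.
\]
By \eqref{eq:lorentz}, $\norm f_{L^{r,\tilde s}}\lesssim C_N$. In particular,
$f\in L^r$. We may therefore repeat the argument with $m_0=r$, and then $N$
depends only on $d$ and $r$. In view of Section~\ref{sec:reduction}, this proves
all the asserted inequalities. Theorem~\ref{thm:endpoint} is the case $p=q=1$,
in which $s=1$ and $a=1/Q\ne0$.

\emph{Optimality of the Lorentz index.} Take a nonzero
$\phi\in C_c^\infty(\R^{1+2d})$. Since
$Y\partial_{v_1}^2=\partial_{v_1}^2Y-2\partial_{v_1}\partial_{x_1}$, the pair
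\[
 f_0=\partial_{v_1}^2\phi,\qquad
 S_0=\bigl(\partial_{v_1}Y\phi-2\partial_{x_1}\phi,\,0,\dots,0\bigr)
\]
solves \eqref{eq:kin}. Let
$\Theta_j(t,x,v)=(2^{-j(a+b)}t,\,2^{-j(2a+b)}x,\,2^{-ja}v)$. Its Jacobian is
$2^{-j}$ by \eqref{eq:ab-relation}. The pairs
\[
 f_j=2^{-j/r}f_0(\Theta_j\,\cdot\,),\qquad
 S_j=2^{-j/q}S_0(\Theta_j\,\cdot\,)
\]
solve \eqref{eq:kin}, and $\norm{\nabla_vf_j}_{L^p}$ and $\norm{S_j}_{L^q}$ do
not depend on $j$. Translate the pairs with $1\le j\le K$ in time so that their
supports are disjoint and lie in $\Omega$, and let $(f,S)$ be their sum. The
right side of \eqref{eq:main} is $O(K^{1/s})$. There is $c>0$ with
$f^*(c2^j)\ge c2^{-j/r}$ for $1\le j\le K$, and so
$\norm f_{L^{r,\tilde s}}\gtrsim K^{1/\tilde s}$ for every $\tilde s>0$.
Letting $K\to\infty$ shows that $\tilde s\ge s$ is necessary.
\end{proof}

\section{Two consequences}\label{sec:consequences}

\begin{corollary}[Local gain of integrability]\label{cor:local}
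Let $U'\Subset U\subset\R^{1+2d}$ be open. Suppose that $f$, $\nabla_vf$, and
$S$ belong to $L^1(U\cap\Omega)$ and that \eqref{eq:adm} holds in
$U\cap\Omega$. Then
\[
 \norm f_{L^{Q/(Q-1),1}(U'\cap\Omega)}
 \le C(U,U')\int_{U\cap\Omega}\bigl(|f|+|\nabla_vf|+|S|\bigr).
\]
\end{corollary}

\begin{proof}
Multiply $f$ and $S$ by a cutoff $0\le\chi\in C_c^\infty(U)$ that equals $1$ on
$U'$. The new pair satisfies \eqref{eq:adm} in $\Omega$ with the additional
source $h=fY\chi-S\cdot\nabla_v\chi$. After mollifying as in
Section~\ref{sec:reduction} and multiplying by a constant, we may assume that
$f$, $\nabla_vf$, $S$, and $h$ are smooth with $L^1(\Omega)$ norms at most $1$.

The source adds $\int|h|U_K$ to \eqref{eq:tested}. By \eqref{eq:u-bounds}, it
adds $\sum_k\tau_kA_kh$ to \eqref{eq:pointwise}, a function of $L^1$ norm
$O(\tau)$. Take $p=q=1$ and $\kappa=1$, so that $\tau\simeq2^{2j/Q}$. The
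additional term in \eqref{eq:recursion} is then
$O(\tau2^{-j})=O(2^{-j/r}2^{j/Q})$. We use this for $j\le0$. For $j>0$ we use
$\lambda_j\le2^{-j}=2^{-j/r}2^{-j/Q}$. Thus \eqref{eq:final-recursion} holds
with
\[
 e_j=g_j+w_j(1)+2^{-|j|/Q}.
\]
This sequence is bounded in $\ell^1$ by \eqref{eq:count}, and the absorption
step applies without change.
\end{proof}

Bourgain and Brezis \cite{BB03} observed that the Euclidean $L^1$ Sobolev
inequality is dual to the existence of bounded solutions of $\dv F=h$ for
$h$ in the critical Lebesgue space. The kinetic counterpart is as follows.

\begin{corollary}[Bounded solutions for critical data]\label{cor:bounded}
For every $h\in L^{Q,\infty}(\R^{1+2d})$ there are a distribution $u$ and a
vector field $F$ such that
\[
 Yu+\dv_vF=h,\qquad
 \norm{\nabla_vu}_{L^\infty}+\norm F_{L^\infty}
 \le C(d)\norm h_{L^{Q,\infty}}.
\]
\end{corollary}

\begin{proof}
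Consider the pairs $f,S\in C_c^\infty$ with $Yf=\dv_vS$. By
Theorem~\ref{thm:endpoint} and H\"older's inequality in Lorentz spaces,
\[
 \Bigl|\int hf\Bigr|\lesssim\norm h_{L^{Q,\infty}}
 \bigl(\norm{\nabla_vf}_{L^1}+\norm S_{L^1}\bigr).
\]
The Hahn--Banach theorem gives $F,W\in L^\infty$, with norms
$O(\norm h_{L^{Q,\infty}})$, such that
\[
 \int hf=-\int F\cdot\nabla_vf+\int W\cdot S
\]
for all these pairs. Taking $f=0$ shows that $W$ is curl-free in $v$. So
$W=\nabla_vu_0$ for a locally bounded function $u_0$, and
$\int W\cdot S=-\int u_0Yf$.

For $f\in C_c^\infty$ put $P_f=(\int f\,dv,\int vf\,dv)$. The equation
$\dv_vS=Yf$ has a solution $S\in C_c^\infty$ exactly when $\int Yf\,dv=0$,
that is, when $\dv_{t,x}P_f=0$. Hence the distribution
$\Lambda=h-Yu_0-\dv_vF$ vanishes on all such $f$. In particular it vanishes on
the kernel of $f\mapsto P_f$. This map has a continuous linear right inverse,
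so $\langle\Lambda,f\rangle=\langle\Gamma,P_f\rangle$ for a vector distribution
$\Gamma$ on $\R^{1+d}$. Since $\Gamma$ annihilates divergence-free test fields,
it is curl-free, and $\Gamma=\nabla_{t,x}u_1$ for a distribution $u_1(t,x)$.
Thus $\Lambda=Yu_1$, and $u=u_0+u_1$ has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN26}
P.~Auscher and L.~Niebel, \emph{Kinetic Sobolev spaces}, arXiv:2603.17491.

\bibitem{BS88}
C.~Bennett and R.~Sharpley, \emph{Interpolation of Operators}, Academic Press,
Boston, 1988.

\bibitem{BB03}
J.~Bourgain and H.~Brezis, \emph{On the equation $\operatorname{div}Y=f$ and
application to control of phases}, J. Amer. Math. Soc. \textbf{16} (2003),
393--426.

\bibitem{CVS09}
S.~Chanillo and J.~Van Schaftingen, \emph{Subelliptic Bourgain--Brezis
estimates on groups}, Math. Res. Lett. \textbf{16} (2009), 487--501.

\bibitem{DDSWY26}
X.~Dai, W.~Deng, Y.~Shi, T.~Wu, and Y.~Yang, \emph{Bounded representatives in
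critical Sobolev--Hodge spaces}, arXiv:2608.07845.

\bibitem{DMNZ25}
H.~Dietert, C.~Mouhot, L.~Niebel, and R.~Zacher, \emph{Critical trajectories in
kinetic geometry}, arXiv:2508.14868.

\bibitem{DNZ26}
H.~Dietert, L.~Niebel, and R.~Zacher, \emph{Nonlinear kinetic diffusion
equations with $p$-growth}, arXiv:2605.18521.

\bibitem{Kolyada93}
V.~I. Kolyada, \emph{On an embedding of Sobolev spaces}, Math. Notes
\textbf{54} (1993), 908--922.

\bibitem{Ledoux03}
M.~Ledoux, \emph{On improved Sobolev embedding theorems}, Math. Res. Lett.
\textbf{10} (2003), 659--669.

\bibitem{Mazya11}
V.~Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial
Differential Equations}, 2nd ed., Springer, Heidelberg, 2011.

\bibitem{PP24}
A.~Pascucci and A.~Pesce, \emph{Sobolev embeddings for kinetic Fokker--Planck
equations}, arXiv:2209.05124.

\bibitem{PP04}
A.~Pascucci and S.~Polidoro, \emph{The Moser's iterative method for a class of
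ultraparabolic equations}, Commun. Contemp. Math. \textbf{6} (2004), 395--417.

\bibitem{Stolyarov24}
D.~Stolyarov, \emph{Fractional integration of summable functions: Maz'ya's
$\Phi$-inequalities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{25}
(2024).

\bibitem{Stolyarov26}
D.~Stolyarov, \emph{Anisotropic Bourgain--Brezis inequalities},
arXiv:2608.21135.

\bibitem{Tartar98}
L.~Tartar, \emph{Imbedding theorems of Sobolev spaces into Lorentz spaces},
Boll. Unione Mat. Ital. Sez. B (8) \textbf{1} (1998), 479--500.

\bibitem{VS13}
J.~Van Schaftingen, \emph{Limiting Sobolev inequalities for vector fields and
canceling linear differential operators}, J. Eur. Math. Soc. \textbf{15}
(2013), 877--921.

\bibitem{VSY22}
J.~Van Schaftingen and P.-L. Yung, \emph{Limiting Sobolev and Hardy
inequalities on stratified homogeneous groups}, Ann. Fenn. Math. \textbf{47}
(2022), 1065--1098.

\end{thebibliography}

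\end{document}
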